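\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[KdV solitons on the whole diffusive time scale]
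{Korteweg--de Vries solitons under multiplicative homogeneous noise: the whole diffusive time scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Korteweg--de Vries equation with a random potential of size $\eps$, white in time and stationary in space, starting from a soliton. The solution was known to stay close to a modulated soliton, with probability tending to one, for times $o(\eps^{-2})$. We prove that it does so in the supremum norm on $[0,S\eps^{-2}]$, for every $S>0$. On this scale the velocity converges in law to an explicit diffusion, and the mass and energy of the remainder have explicit nonzero limits. We deduce the limit law of the exit time from an $H^1$ neighborhood of the modulated soliton. The proof rests on a deterministic theorem for large data: a bounded $H^1$ solution is, most of the time, uniformly close to a train of well separated solitons.
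\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to follow a soliton of the Korteweg--de Vries equation in a weak random potential for long enough that the noise changes its amplitude by an arbitrary factor. If the potential has size $\eps$, this takes a time $S\eps^{-2}$ with $S$ of order one or larger.

De Bouard and Debussche \cite{dBD09} estimated the exit time from an $H^1$ neighborhood of a modulated soliton, and obtained persistence for times small compared to $\eps^{-2}$; see \cite{dBG} for additive noise. Westdorp and Hupkes studied the modulation formally and numerically in \cite{WH1}. In \cite{WH2} they proved persistence in a weighted norm for times small compared to $\eps^{-2}/\log(1/\eps)$, allowing an additional deterministic forcing. They stated there the expectation that every interval $[0,S\eps^{-2}]$ can be reached, and singled out a bound on the supremum norm of the remainder as the missing estimate. The closest work is that of Holmer and Zhang \cite{HZ}. For exponentially decaying noise kernels, they prove persistence with probability tending to one for all times $o(\eps^{-2})$. They also compare velocity and position with a closed stochastic differential equation, with rates, for small $S$ and up to the exit from a small $H^1$ neighborhood. Effective equations for randomly perturbed solitons had been derived by inverse scattering by Garnier \cite{Ga}, and averaging for a damped and driven equation on the circle was proved in \cite{KP}. The persistence results above all need the remainder to be small in an energy norm. As we shall see, it is not small at times $S\eps^{-2}$.

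We consider the It\^o equation
\begin{equation}\label{skdv}
du+\big(\p_x^3u+\tfrac12\p_x(u^2)\big)dt=\eps u\,dW,\qquad u(0)=\varphi_{c_0},
\end{equation}
on the real line. Here $\varphi_c(x)=3c\sech^2(\sqrt c\,x/2)$ is the soliton of velocity $c>0$. The noise is $W=\sum_l\beta_l(t)k_l(x)$, where the $\beta_l$ are independent Brownian motions, $k_l=k*e_l$, and $(e_l)$ is an orthonormal basis of $L^2(\R)$. As in \cite{dBD09}, the only assumption on the real kernel $k\neq0$ is
\[
k\in H^1(\R)\cap L^1(\R).
\]
Equation \eqref{skdv} then has a unique global solution $u^\eps$ with continuous paths in $H^1$ \cite{dBD07}.

We write
\[
u^\eps(t,x)=\varphi_{c^\eps(t)}(x-x^\eps(t))+r^\eps(t,x).
\]
Following \cite{Ga,HZ}, we read the velocity $c^\eps$ from the lowest eigenvalue of the Lax operator. Our main result (Theorems \ref{tdiff} and \ref{tunif}) is that, \emph{for every $S>0$},
\begin{equation}\label{main}
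\sup_{t\le S\eps^{-2}}\|r^\eps(t)\|_{L^\infty(\R)}\longrightarrow0\quad\text{in probability as }\eps\to0,
\end{equation}
and that $c^\eps(s\eps^{-2})$ converges in law, without any stopping, to the diffusion
\begin{equation}\label{sde}
dC=b(C)\,ds+\sqrt{a(C)}\,dB,\qquad C_0=c_0.
\end{equation}
As in \cite{HZ}, the coefficients are the It\^o coefficients of the eigenvalue evaluated on the soliton. With $\hat k(\xi)=\int e^{-i\xi x}k(x)dx$ and $\Lambda=|\hat k|^2/2\pi$, they are
\begin{equation}\label{ab}
a(c)=c^2\int\Lambda(\xi)\,\mathsf A\Big(\frac{2\xi}{\sqrt c}\Big)^2d\xi,\qquad
b(c)=c\int\Lambda(\xi)\,\mathsf B\Big(\frac{2\xi}{\sqrt c}\Big)d\xi,
\end{equation}
where
\begin{align*}
\mathsf A(\xi)&=\int e^{i\xi y}\sech^4y\,dy=\frac{\pi\xi(\xi^2+4)}{6\sinh(\pi\xi/2)},\\
\mathsf B(\xi)&=2\int\cosh^2x\,\Big|\int_{-\infty}^x\big(e^{i\xi y}\sech^4y-\tfrac12\mathsf A(\xi)\sech^2y\big)dy\Big|^2dx.
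\end{align*}
Theorem \ref{texit} gives the limits of the $L^2$ and $H^1$ norms of $r^\eps$. They are finite and positive, so \eqref{main} holds in $L^p$ for every $p>2$ and fails for $p=2$. The same theorem identifies the limit law of $\eps^2$ times the exit time estimated in \cite[Theorem 2.1]{dBD09}. Our arguments use compactness and give no rate in $\eps$. They do not replace the quantitative and weighted estimates of \cite{WH2,HZ} on shorter intervals.

In Section 2 we prove a deterministic soliton resolution theorem in time average. In Section 3 we use it to show that the noise creates no second soliton of size one, and we obtain the diffusion limit. At that point the remainder is known to be small most of the time. In Section 4 we show that it never refocuses, because its phase space density obeys a transport equation whose source has no atom in frequency. Section 5 deals with the exit time.

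We denote by $(\cdot,\cdot)$ the inner product of $L^2(\R)$, by $|\cdot|_p$ the $L^p$ norm and by $\|\cdot\|_1$ the $H^1$ norm, and we set $\cT_yf=f(\cdot+y)$. Let $\gamma_0=|k|_2^2$ and $\gamma_1=|k'|_2^2$. By Parseval's identity, $\sum_lk_l(x)k_l(y)=\int e^{i\xi(x-y)}\Lambda(\xi)d\xi$. Hence
\begin{equation}\label{noise}
\sum_lk_l(x)^2=\gamma_0,\qquad \sum_l(f,k_l)^2=\int\Lambda|\hat f|^2\le\min\big(\gamma_0|f|_1^2,\ |k|_1^2|f|_2^2\big).
\end{equation}
In the proofs we work with $q=-u/6$, which solves
\[
dq=K(q)\,dt+\eps q\,dW,\qquad K(q)=-q_{xxx}+6qq_x.
\]
The soliton becomes $Q_\ka=-2\ka^2\sech^2(\ka x)$, with $c=4\ka^2$. The mass and the energy are
\[
m(q)=\int q^2,\qquad H(q)=\int q_x^2+2q^3,
\]
so that $m(Q_\ka)=\frac{16}3\ka^3$ and $H(Q_\ka)=-\frac{64}5\ka^5$.

\section{Soliton resolution in time average}

Let $\cS=\{0\}\cup\{\cT_yQ_\ka:\ka>0,\ y\in\R\}$, and set
\[
d_0(q)=\inf_{Q\in\cS}\ \sup_x\,e^{-|x|}|q(x)-Q(x)|,\qquad d(q)=\sup_{y\in\R}d_0(\cT_yq).
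\]
If $d(q_n)\to0$, then every locally uniform limit of translates of $q_n$ belongs to $\cS$. The result of this section is deterministic, and is stated for approximate solutions.

\begin{Theorem}\label{tres}
Let $T_n\to\infty$, and let $q_n\in C([0,T_n];H^1)$ satisfy $\|q_n(t)\|_1\le M$ and
\begin{equation}\label{approx}
\sup_{|t-t'|\le1}\Big|q_n(t)-q_n(t')-\int_{t'}^tK(q_n(t''))dt''\Big|_2\longrightarrow0.
\end{equation}
Then $T_n^{-1}\int_0^{T_n}d(q_n(t))\,dt\to0$.
\end{Theorem}

For a fixed smooth and decaying solution, the emergence of solitons is classical \cite{ES}. We need instead a statement which is uniform on balls of $H^1$. We reduce it to a rigidity property, in the spirit of the Liouville theorems of \cite{MM,Fr}, but for stationary measures rather than for single solutions.

\subsection{Conservation laws}
The equation $q_t=K(q)$ is globally well posed in $H^1$, and its solutions are limits in $C([-T,T];H^1)$ of smooth solutions \cite{KPV}. Distribution solutions are unique in $C([-T,T];L^2)$ \cite{Zh}. A distribution solution in $L^\infty(\R;H^1)$ is continuous in $L^2$ by interpolation, so it is one of these $H^1$ solutions.

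For $q\in L^2$, the operator $L_q=-\p_x^2+q$ has essential spectrum $[0,\infty)$ and simple negative eigenvalues $\la_1<\la_2<\cdots$. We denote by $\psi_j$ the normalized eigenfunctions, with $\psi_1>0$. We set $\la_j=0$ when there are fewer than $j$ eigenvalues, and $\ka(q)=\sqrt{-\la_1(q)}$.

Let $q\in H^1$, $z\ge0$ and $L_qf=-z^2f$. Away from the zeros of $f$, the function $h=f'/f$ solves
\begin{equation}\label{ric}
h'+h^2=q+z^2.
\end{equation}
Since $q$ vanishes at infinity, comparison with constant coefficient equations gives the following facts. A solution of \eqref{ric} defined on a half line tends to $z$ or to $-z$ at infinity. A solution defined on $\R$ satisfies $h^2\le z^2+|q|_\infty$. If $z>0$, then $f\not\equiv0$ has finitely many zeros. In this case the difference between $h$ and its limit is square integrable near infinity, as one sees by multiplying \eqref{ric} by this difference.

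Let now $q$ be an $H^1$ solution. We use four conservation laws of the form
\begin{equation}\label{law}
\p_t\rho+\p_x^3\rho+\p_xj=0.
\end{equation}
They are classical for smooth solutions \cite{Lax,MGK}. They extend to $H^1$ solutions by approximation, since the objects involved depend continuously on $q$. In each case $\int\rho$ is constant and $\int|j|$ is bounded in time.

\smallskip
(a) \emph{Mass.} Here $\rho=q^2$ and $j=j_0:=-3q_x^2-4q^3$.

\smallskip
(b) \emph{Eigenfunctions.} The $\la_i$ do not depend on $t$. If $\psi$ is a normalized eigenfunction with eigenvalue $-\ka^2<0$, then
\begin{equation}\label{J}
\p_t\psi^2+\p_xJ=0,\qquad J=-4\psi_x^2+(2q+8\ka^2)\psi^2.
\end{equation}
This is \eqref{law} with $\rho=\psi^2$ and $j=J-\rho_{xx}$.

\smallskip
(c) \emph{Darboux transform.} Suppose $\ka=\ka(q)>0$ and let $g=-\psi_1'/\psi_1$. Then $q=g^2-g'-\ka^2$ and $g(\pm\infty)=\pm\ka$. Set
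\[
\tilde q=\cB(q)=g^2+g'-\ka^2.
\]
The spectrum of $L_{\tilde q}$ is that of $L_q$ with $-\ka^2$ removed \cite{De}. The function $\tilde q$ is again a solution, so (a) applies to it. It is bounded in $H^1$, because $\tilde q^2-q^2=4g'(g^2-\ka^2)$ and $\tilde q_x=2g(\tilde q-q)-q_x$. The first of these identities gives
\begin{equation}\label{mass}
m(q)=m(Q_\ka)+m(\tilde q).
\end{equation}
Solving $g'=\ka^2-g^2$, we see that $\tilde q=0$ if and only if $q$ is a translate of $Q_\ka$. Iterating \eqref{mass} gives the known bound $\sum_j|\la_j|^{3/2}\le\frac3{16}m(q)$.

\smallskip
(d) \emph{Gardner transform.} Let $z>\ka(q)$. The solution $f$ which decays at $-\infty$ has no zero and is not an eigenfunction. Hence $w=h-z$ belongs to $H^2$, and it is the unique decaying solution of
\begin{equation}\label{gardner}
w_x+2zw+w^2=q.
\end{equation}
It depends smoothly on $q$ by the implicit function theorem, and it satisfies $w_t+w_{xxx}=(12zw+6w^2)w_x$. Thus \eqref{law} holds with
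\[
\rho=w^2,\qquad j=j_z:=-3w_x^2-8zw^3-3w^4.
\]
We write $N_z(q)=\int w^2$. Integrations by parts give
\begin{equation}\label{gid}
\int j_z=-3m(q)+12z^2N_z+4z\int w^3,\qquad \frac d{dt}\int w^3=-3\int w_x^3.
\end{equation}

\smallskip
We also need the implication
\begin{equation}\label{Hpos}
L_q\ge0\ \Longrightarrow\ H(q)\ge0.
\end{equation}
To prove it, let $z\to0$ in (d). By Ascoli's theorem we obtain a solution of $h'+h^2=q$ on $\R$, and $h,h'$ vanish at infinity. It remains to integrate the identity
\[
q_x^2+2q^3=h_{xx}^2+10h^2h_x^2+2h^6+\big(2hh_x^2+\tfrac65h^5\big)_x.
\]

\subsection{A stationary measure}
We begin the proof of Theorem \ref{tres}. It is enough to obtain the conclusion along a subsequence.

Extend $q_n$ to $t\in\R$ by its values at $0$ and $T_n$. By \eqref{approx} and interpolation between $H^{-2}$ and $H^1$, the $q_n$ are uniformly equicontinuous on $\R^2$. The closure of the set of all their space-time translates is therefore compact for locally uniform convergence. Let $\cX$ be this closure with the zero function removed. It is locally compact. Define measures on $\cX$ by
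\[
\int F\,d\mu_n=\frac1{T_n}\int_0^{T_n}\!\!\int_\R F\big(q_n(t+\cdot,y+\cdot)\big)\,dy\,dt,
\]
with the convention $F(0)=0$.

A compact subset of $\cX$ is covered by finitely many sets $\{p:|p(t,x)|>\eta\}$. Since $m(q_n)\le M^2$, the integral in $y$ is thus bounded uniformly in $t$ and $n$ for each $F\in C_c(\cX)$. Along a subsequence, $\mu_n$ converges vaguely to a Radon measure $\mu$. This measure is invariant under space and time translations, and $\int p(0,0)^2d\mu\le M^2$. It is unchanged if the time integral is restricted to $[\sqrt{T_n},T_n-\sqrt{T_n}]$. By \eqref{approx}, every $p$ in its support is then a global solution of $p_t=K(p)$ with $\|p(t)\|_1\le M$.

\begin{Proposition}\label{prig}
For $\mu$-almost every $p$, the function $p(0)$ is a soliton.
\end{Proposition}

This implies the theorem. Indeed, the set $\{p:d_0(p(0))\ge\eta\}$ is compact and $\mu$-null, so its $\mu_n$-measure tends to zero. On the other hand, if $d(q)>e\eta$, then $d_0(\cT_yq)\ge\eta$ for $y$ in an interval of length two. The proportion of times at which $d(q_n(t))>e\eta$ therefore tends to zero, and $d(q_n(t))\le M$.

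To prove the proposition we pass to the finite measure $\nu=p(0,0)^2\mu$, restricted to the Borel sets which are invariant under space translations. Such a set is $\nu$-null only if it is $\mu$-null. If $F\ge0$ is invariant under space translations, the conservation of $m$ gives
\begin{align*}
\int F\,p(t,0)^2d\mu&=\iint\frac Fm\,p(t,0)^2p(0,y)^2\,d\mu\,dy\\
&=\iint\frac Fm\,p(t,-y)^2p(0,0)^2\,d\mu\,dy=\int F\,p(0,0)^2d\mu.
\end{align*}
Hence time translations preserve $\nu$.

Let $F$ be a translation invariant Borel functional on $H^1$ which is continuous and bounded along each trajectory. We apply Birkhoff's theorem on the invariant sets $\{\sup_t|F(p(t))|\le N\}$. It shows that
\[
\av F=\lim_{T\to\infty}\frac1T\int_0^TF(p(t))\,dt
\]
exists almost everywhere and is a conditional expectation. The following rules thus hold almost everywhere, on any invariant set.
\begin{itemize}
\item[(R1)] If $F(p(t))$ is the derivative of a bounded function of $t$, then $\av F=0$.
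\item[(R2)] If $F_R\to F$ pointwise as $R\to\infty$, $R\in\mathbb N$, and $\sup_{R,t}|F_R(p(t))|<\infty$, then $\av{F_R}\to\av F$.
\item[(R3)] If $F_R\ge0$ and $\av{F_R}\to0$, then $\liminf_RF_R(p(t))=0$ for almost every $t$.
\end{itemize}
The last two are the conditional forms of dominated convergence and of Fatou's lemma.

\subsection{Proof of Proposition \ref{prig}}
We write $q=p(t)$ and define the mean velocity of the mass by $\bar c=\av{\int j_0}/m$.

\smallskip
\emph{Step 1: all the densities move at velocity $\bar c$.} Let $(\rho,j)$ be one of the laws (a)--(d). The terms with three derivatives cancel in
\[
\frac d{dt}\iint R\tanh\Big(\frac{x-y}R\Big)\rho(x)q^2(y)
=\iint\sech^2\Big(\frac{x-y}R\Big)\big(j(x)q^2(y)-\rho(x)j_0(y)\big).
\]
By (R1) and (R2),
\begin{equation}\label{speed}
\av{\int j}=\bar c\int\rho.
\end{equation}

\emph{Step 2: every negative eigenvalue $-\ka^2$ satisfies $4\ka^2=\bar c$.} Let $\psi$ be the eigenfunction and $\Psi(x)=\int_x^\infty\psi^2$, so that $\Psi_t=J$. Since $|\psi_{xx}|\le C|\psi|$, we have $\psi^2+\psi_x^2\le C\Psi$. Thus $\log\Psi$ is Lipschitz in $(t,x)$. As $\int\psi^2|\log\Psi|=1$, the quantity $G_R=\int\psi^2(x)\log\Psi(x+R)dx$ is bounded in time. By \eqref{J},
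\[
\frac{dG_R}{dt}=\int\Big[\psi^2(x)\frac J\Psi(x+R)-J(x)\frac{\psi^2}\Psi(x+R)\Big]dx,
\]
which is bounded uniformly in $R$ and $t$. At $+\infty$ we have $\psi_x/\psi\to-\ka$, whence $\psi^2/\Psi\to2\ka$ and $J/\Psi\to8\ka^3$. Now (R1), (R2) and \eqref{speed} give $8\ka^3-2\ka\bar c=0$. In particular there is at most one negative eigenvalue, and there is none if $\bar c\le0$.

\smallskip
\emph{Step 3: the case $\bar c\ge0$.} Let $\tilde q=\cB(q)$ if there is an eigenvalue, and $\tilde q=q$ otherwise. Then $L_{\tilde q}\ge0$. By \eqref{speed} and \eqref{Hpos},
\[
0\le\bar c\,m(\tilde q)=\av{-2H(\tilde q)-|\tilde q_x|_2^2}\le-\av{|\tilde q_x|_2^2}.
\]
So $\tilde q=0$ by (R3). Since $q\ne0$, it is a soliton.

\smallskip
\emph{Step 4: the case $\bar c<0$ does not occur.} We adapt Tao's comparison between the velocities of mass and energy for the defocusing equation \cite{Tao}, which Dodson \cite{Do} used in a truncated interaction form.

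There is no eigenvalue, so (d) applies with $z=1/R$, and $|w|_\infty\le C$. Below, constants may depend on the trajectory but not on $t$ or $z$. By \eqref{speed} and \eqref{gid}, $|\bar c|N_z=3m+O(z)N_z$. Therefore
\[
N_z=3m/|\bar c|+O(z).
\]
By \eqref{gardner}, $w$ is then bounded in $H^2$, and $q=w_x+w^2+O(z)$ in $H^1$. It follows that $m=(w,w^3-w_{xx})+O(z)$, and the Cauchy--Schwarz inequality gives
\[
m^2\le N_z\int\big(w_{xx}^2+6w^2w_x^2+w^6\big)+O(z).
\]
It also follows that
\[
-\int j_0=\int\big(3w_{xx}^2+24w^2w_x^2+4w^6-2w_x^3\big)+O(z).
\]
The term $\int w_x^3$ has mean zero by \eqref{gid} and (R1). Hence
\[
|\bar c|\,m\ \ge\ \frac{3m^2}{N_z}+\av{\int w^6}+O(z)\ =\ |\bar c|\,m+\av{\int w^6}+O(z).
\]
By (R3), for almost every $t$ we have $w\to0$ in $L^6$ along a sequence $z\to0$. Then \eqref{gardner} gives $q=0$, a contradiction. \qed

\section{Modulation and diffusion limit}

If $\la_1(q)<0$, we set $c(q)=-4\la_1(q)$, and we let $X(q)$ be the unique solution of
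\[
\int\tanh(x-X)\psi_1^2(x)\,dx=0.
\]
With $q=-u^\eps/6$, the modulation parameters are $c^\eps(t)=c(q(t))$ and $x^\eps(t)=X(q(t))$. They are defined up to the first time $t_*^\eps$ at which $\la_1=0$. Their values afterwards play no role.

\begin{Theorem}\label{tdiff}
Equation \eqref{sde} has a global solution in $(0,\infty)$, unique in law. For every $S>0$, as $\eps\to0$, we have $\PP(t_*^\eps\le S\eps^{-2})\to0$ and
\begin{equation}\label{lam2}
\sup_{t\le S\eps^{-2}}|\la_2(q(t))|\to0\quad\text{in probability}.
\end{equation}
Moreover $\big(c^\eps(s\eps^{-2}),\eps^2x^\eps(s\eps^{-2})\big)$ converges in law to $\big(C_s,\int_0^sC\big)$, for the uniform topology on $[0,S]$.
\end{Theorem}

We first apply Theorem \ref{tres} to the sample paths, then prove \eqref{lam2}, and finally pass to the limit in the modulation equations.

From now on we use the slow time $s=\eps^2t$, and we write $q_s=q(s\eps^{-2})$ and $B_l(s)=\eps\beta_l(s\eps^{-2})$. The letter $\omega$ denotes a bounded function tending to zero at zero. Like the constants, it may depend on $M$, $S$ and other fixed parameters, but not on $\eps$.

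\subsection{It\^o formula and a priori bounds}
For a functional $F$, set
\[
\cD_lF=DF(q)[qk_l],\qquad \cL F=\frac12\sum_lD^2F(q)[qk_l,qk_l],
\]
and let $\dot F$ be the derivative of $F$ along the deterministic flow. Then
\begin{equation}\label{ito}
dF(q_s)=\big(\eps^{-2}\dot F+\cL F\big)ds+\sum_l\cD_lF\,dB_l.
\end{equation}
For $m$ and $H$ this is \cite[Lemma 2.2]{dBD09}. In that case $\dot m=\dot H=0$ and
\begin{equation}\label{mH}
\begin{aligned}
\cL m&=\gamma_0m,&\cD_lm&=2(q^2,k_l),\\
\cL H&=\gamma_0\int(q_x^2+6q^3)+\gamma_1m,\quad&\cD_lH&=(2q_x^2+6q^3,k_l)+2(qq_x,k_l').
\end{aligned}
\end{equation}
The other functionals that we use are $C^3$ on an open subset of $L^2$, with a gradient which is locally bounded in $H^2$. For them, one applies the It\^o formula to a spatial mollification of $q$, as is done for $\la_1$ in \cite{HZ}. The term $(\nabla F,K(q))$ passes to the limit, because the first factor converges weakly in $H^2$ and the second strongly in $H^{-2}$.

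The process $e^{-\gamma_0s}m(q_s)$ is a nonnegative supermartingale. As long as $m\le N$, the inequality $\int|q|^3\le m^{5/4}|q_x|_2^{1/2}$ gives $H+C_N\ge1+\frac12|q_x|_2^2$ and $\cL H\le C_N'(H+C_N)$. Let $S_M^0$ be the first time $s$ at which $\|q_s\|_1\ge M$. The maximal inequality for supermartingales, used twice, yields
\begin{equation}\label{tight}
\lim_{M\to\infty}\sup_\eps\PP(S_M^0\le S)=0.
\end{equation}

Up to $S_M^0$, the oscillation in $L^2$ of $\eps\int q\,dW$ on a $t$-interval of length two has fourth moment $O(\eps^4)$, by the Burkholder inequality. Summing over $O(\eps^{-2})$ intervals, we see that the supremum in \eqref{approx} tends to zero in probability. Since Theorem \ref{tres} applies to any sequence of sample paths satisfying its assumptions, we obtain
\begin{equation}\label{dsmall}
\int_0^Sd(q_s)\,ds\to0\quad\text{in probability}.
\end{equation}

\subsection{The second eigenvalue}

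\begin{Lemma}\label{leig}
Fix $M,\delta>0$. If $\|q\|_1\le M$ and $\la_j\le-\delta$, then $\int q^2\psi_j^2\le4\la_j^2+\omega(d(q))$.
\end{Lemma}

\begin{proof}
Consider a bounded sequence $q_n$ with $d(q_n)\to0$, and normalized eigenfunctions $\phi_n$ whose eigenvalues tend to $-\ka^2<0$. For $\eta>0$, the sets $E_n=\{|q_n|\ge2\ka^2+\eta\}$ have bounded measure. It is thus enough to show that $\sup_{E_n}|\phi_n|\to0$.

If not, translate by suitable points of $E_n$ and extract a subsequence. We obtain $Q\in\cS$ with $|Q(0)|>2\ka^2$, and a nonzero $\phi\in H^2$ with $L_Q\phi=-\ka^2\phi$. The second property forces $Q$ to be a translate of $Q_\ka$, which contradicts the first.
\end{proof}

\begin{proof}[Proof of \eqref{lam2}]
Let $f(\la)=(-\la-\delta)_+^4$ and $F=\sum_{j\ge2}f(\la_j)$. The sum is locally finite and the eigenvalues are simple, so \eqref{ito} applies, with $\dot F=0$ and $F(q_0)=0$.

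Let $V\in L^2$, and let $\nu_j$ be the spectral measure of $L_q$ for the vector $V\psi_j$. Second order perturbation theory gives
\[
D^2F[V,V]=\sum_{j\ge2,\ \la_j<-\delta}\Big(f''(\la_j)\nu_j(\{\la_j\})+\int_{\la\ne\la_j}\frac{2f'(\la_j)}{\la_j-\la}\,d\nu_j(\la)\Big).
\]
The integrand is negative at $\la=\la_1$, and it is at most $f''(\la_j)$ for $\la\ge-\delta$. The remaining terms correspond to $\la=\la_i<-\delta$ with $i\ge2$. We symmetrize them, using $\nu_j(\{\la_i\})=\nu_i(\{\la_j\})$ and the inequality
\[
\frac{f'(\la_j)-f'(\la_i)}{\la_j-\la_i}\le\frac{f''(\la_j)+f''(\la_i)}2,
\]
which holds because $f''$ is convex. Altogether, $D^2F[V,V]\le\sum_{j\ge2}f''(\la_j)|V\psi_j|_2^2$. By \eqref{noise},
\[
\cL F\le\frac{\gamma_0}2\sum_{j\ge2}f''(\la_j)\int q^2\psi_j^2.
\]

Now $\la^2f''(\la)\le48f(\la)+48\delta^4$, and at most $M^2\delta^{-3/2}$ eigenvalues lie below $-\delta$ when $\|q\|_1\le M$. Lemma \ref{leig} then gives
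\[
\cL F\le96\gamma_0\big(F+M^2\delta^{5/2}\big)+\omega(d(q)).
\]
Let $\eta>\delta$, and let $\tau$ be the first time at which $\la_2\le-\eta$. We apply Gronwall's lemma to $\E F(q_{s\wedge\tau\wedge S_M^0})$ and use \eqref{dsmall}. This yields
\[
\limsup_{\eps\to0}\,(\eta-\delta)^4\,\PP(\tau\le S\wedge S_M^0)\le e^{96\gamma_0S}M^2\delta^{5/2}.
\]
We conclude by letting $\delta\to0$ and then $M\to\infty$.
\end{proof}

\subsection{Modulation equations}
Let
\[
\cU_M=\{q:\ \|q\|_1\le M,\ \la_2-\la_1\ge1/M\}.
\]
For $q\in\cU_M$ we write $\psi=\psi_1$ and
\[
q=Q+v,\qquad Q=Q_{\ka(q)}(\cdot-X(q)),
\]
so that $r^\eps=-6v$. Let $\cR$ be the inverse of $L_q-\la_1$ on $\psi^\perp$, extended by $\cR\psi=0$. Its norm is at most $M$.

Let $\bar x=\int x\psi^2$. The function $(x-\bar x)\psi$ is orthogonal to $\psi$, and the quadratic form of $L_q-\la_1$ takes the value $1$ on it. Hence $\int(x-\bar x)^2\psi^2\le M$. Chebyshev's inequality gives $|X-\bar x|\le C$, and so
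\begin{equation}\label{loc}
\int(x-X)^2\psi^2\le C,\qquad\int\sech^2(x-X)\psi^2\ge1/C.
\end{equation}
By analytic perturbation theory and the implicit function theorem, $c$ and $X$ are smooth on $\{\la_1<0\}\subset L^2$, and their first two derivatives are bounded on $\cU_M$. Their gradients are multiples of $\psi^2$ and $\psi\cR(\tanh(\cdot-X)\psi)$, so \eqref{ito} applies to them.

\begin{Lemma}\label{lcomp}
\emph{(i)} If $q_n\in\cU_M$, a subsequence of $\cT_{X(q_n)}q_n$ converges locally uniformly to some $p\in H^1$ with $\ka(p)=\lim\ka(q_n)$ and $X(p)=0$.

\emph{(ii)} On $\cU_M$ we have $|v|_\infty\le\omega(d(q)+|\la_2|)$.
\end{Lemma}

\begin{proof}
By \eqref{loc}, a subsequence of the translated ground states converges in $L^2$. The limit is a nonnegative normalized eigenfunction of $L_p$, hence its ground state. This gives (i).

Suppose that $d(q_n)+|\la_2(q_n)|\to0$ and $|v_n(x_n)|\ge\eta>0$. The limit in (i) is then $p=Q_{\ka(p)}$. It follows that $|x_n-X(q_n)|\to\infty$, and that a subsequence of $\cT_{x_n}q_n$ also converges to a soliton. The min-max principle, with two test functions of disjoint supports, gives $\limsup\la_2(q_n)<0$. This is a contradiction.
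\end{proof}

We have $\dot c=0$, and by \eqref{J} and perturbation theory,
\[
\cD_lc=-4(q\psi^2,k_l),\qquad\cL c=4\sum_l(qk_l\psi,\cR qk_l\psi),\qquad
\dot X=\frac{\int\sech^2(x-X)J}{\int\sech^2(x-X)\psi^2}.
\]
The operators $L_q$ and $L_Q$ differ by the bounded operator $v$, and both have a spectral gap of at least $1/M$. So replacing $q$ by $Q$ changes $\psi$ by $O(|v|_\infty)$ in $H^2$, and $\cR$ by $O(|v|_\infty)$ in norm. For a soliton, $J=c\psi^2$. Using \eqref{noise}, we get on $\cU_M$
\begin{equation}\label{coef}
\Big(\sum_l|\cD_lc(q)-\cD_lc(Q)|^2\Big)^{1/2}+|\cL c(q)-\cL c(Q)|+|\dot X-c|\le C|v|_\infty.
\end{equation}

For the soliton, $\psi^2=\frac\ka2\sech^2(\ka(x-X))$ and
\[
\sum_l(\cD_lc(Q))^2=16\int\Lambda\,|\widehat{Q\psi^2}|^2,\qquad
\cL c(Q)=4\int\Lambda(\xi)\,|\cR^{1/2}(e^{i\xi x}Q\psi)|_2^2\,d\xi.
\]
Since $L_Q-\la_1=-\psi^{-1}\p_x\psi^2\p_x\psi^{-1}$, we have $|\cR^{1/2}f|_2^2=\int\psi^{-2}|\int_{-\infty}^x\psi f|^2dx$ for $f\perp\psi$. After scaling, the two quantities above are therefore $a(c)$ and $b(c)$, as given in \eqref{ab}.

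This also shows that $\mathsf A$ and $\mathsf B$ are bounded and continuous. The equation for $\log C$ thus has bounded continuous coefficients and a positive diffusion coefficient. Its martingale problem is well posed \cite[Chapter 7]{SV}, which is the first assertion of Theorem \ref{tdiff}.

\subsection{Convergence of the parameters}
Let $S_M$ be the first time at which $\|q_s\|_1\ge M$, or $\la_2\le-1/M$, or $c\le8/M$. For $M$ large, $q_s\in\cU_M$ on $[0,S_M]$. Set $Y_s=\int_0^sc(q_{s'})ds'$. Then, in probability,
\begin{equation}\label{vsmall}
\int_0^{S\wedge S_M}|v_s|_\infty ds\to0,\qquad\sup_{s\le S\wedge S_M}|\eps^2X(q_s)-Y_s|\to0.
\end{equation}
The first limit follows from \eqref{lam2}, \eqref{dsmall} and Lemma \ref{lcomp}. The second follows from the first, by \eqref{ito} and \eqref{coef}.

Continue the process $c(q_s)$ after $S_M$ as a solution of \eqref{sde}, on an enlarged probability space. Its logarithm has bounded drift and diffusion coefficients, so its laws are tight. By \eqref{coef} and \eqref{vsmall}, every limit point solves the martingale problem for $\log C$. The continued process therefore converges in law to $C$. Together with \eqref{lam2}, this gives
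\[
\limsup_{\eps\to0}\PP(S_M\le S)\le\sup_\eps\PP(S_M^0\le S)+\PP\Big(\min_{[0,S]}C\le8/M\Big).
\]
Hence, by \eqref{tight},
\begin{equation}\label{SM}
\lim_{M\to\infty}\limsup_{\eps\to0}\PP(S_M\le S)=0,
\end{equation}
and Theorem \ref{tdiff} follows. \qed

\section{Uniform estimate on the remainder}

\begin{Theorem}\label{tunif}
For every $S>0$ and $\eta>0$,
\[
\lim_{\eps\to0}\PP\Big(\sup_{t\le S\eps^{-2}}\big|u^\eps(t)-\varphi_{c^\eps(t)}(\cdot-x^\eps(t))\big|_\infty>\eta\Big)=0.
\]
\end{Theorem}

The difficulty is that the deterministic equation is reversible, so a solution without eigenvalues can refocus at exceptional times. In the variable $y=\eps^2x$, such an event would produce an atom in the distribution of mass. We exclude it by computing this distribution. The densities $w^2$, for different values of $z$, serve to separate the frequencies; related one-parameter families of local conservation laws are central in \cite{KV}.

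\subsection{Emission by the soliton}
To the functionals $F=m$, $H$, $N_z$ we associate the symbols
\[
\sigma(\xi)=1,\qquad\sigma(\xi)=\xi^2,\qquad\sigma(\xi)=\sigma_z(\xi):=(\xi^2+4z^2)^{-1}
\]
of their quadratic parts. We set $\tilde F(q)=F(q)-F(Q_{\ka(q)})$.

\begin{Lemma}\label{lemit}
There is a function $\cE(\ka,\xi)\ge0$, even in $\xi$, such that $\ka\mapsto(1+\xi^2)\cE(\ka,\cdot)$ is continuous from $(0,\infty)$ to $L^1\setminus\{0\}$, with the following property. If $Q$ is a translate of $Q_\ka$ and $F$ is $m$, $H$ or $N_z$ with $z>\ka$, then
\[
\cD_l\tilde F(Q)=0,\qquad\cL\tilde F(Q)=\int\sigma(\xi)\cE(\ka,\xi)\,d\xi.
\]
\end{Lemma}

\begin{proof}
We first check that $\tilde F(q)=F(\tilde q)$, where $\tilde q=\cB(q)$. Since $\cB(Q_\ka)=0$, it is enough to see that $F(\tilde q)-F(q)$ depends only on $\ka$. For $m$ this is \eqref{mass}. For $H$, the difference equals $12\int(g^2-\ka^2)^2g'$. For $N_z$, let $f>0$ and $h=z+w$ be as in (d). The Wronskian $(h+g)f\psi_1$ is increasing and vanishes at $-\infty$, so $h+g>0$. The function $(\p_x+g)f=(h+g)f$ solves the equation associated with $\tilde q$. Hence $\tilde w=w+\ell'$ with $\ell=\log(h+g)$. Subtracting the two equations \eqref{gardner} gives
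\[
\tilde w^2-w^2=(2g-\ell'-2z\ell)',
\]
whose integral depends only on $\ka$ and $z$.

Next we show that $\cB$ is smooth near $Q_\ka$, both in $L^2$ and in $H^1$. This is the inversion of the Miura map near a kink, as in \cite{MV,BK}. For $i=0,1$, the map
\[
(\ka,\zeta)\mapsto g^2-g'-\ka^2,\qquad g=\ka\tanh(\ka x)+\zeta,
\]
is smooth from $(0,\infty)\times H^{i+1}$ to $H^i$. At $\zeta=0$, its derivative in $\zeta$ is $-\psi^{-2}\p_x\psi^2$, which is an isomorphism onto $H^i\cap\{\psi^2\}^\perp$. Its derivative in $\ka$ satisfies $(\p_\ka Q_\ka,\psi^2)=-2\ka\ne0$. So the map is a local diffeomorphism. In these coordinates the ground state is a multiple of $e^{-\int g}$, and
\[
\cB=\zeta'+2\ka\tanh(\ka x)\zeta+\zeta^2.
\]
Thus $\cB$ is smooth. The kernel of $D\cB(Q_\ka)$ has dimension two, so it is spanned by $\p_xQ_\ka$ and $\p_\ka Q_\ka$.

By the homogeneity of the noise, we may assume $Q=Q_\ka$. The two formulas then hold with
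\[
\cE(\ka,\xi)=\frac1{2\pi}\sum_l\big|\big(D\cB(Q_\ka)[Q_\ka k_l]\big)^\wedge(\xi)\big|^2.
\]
Continuity follows from $\sum_l\|fk_l\|_1^2\le C\|f\|_1^2$. Finally, no nontrivial combination of $\p_xQ_\ka/Q_\ka$ and $\p_\ka Q_\ka/Q_\ka$ belongs to $L^2$. Hence $Q_\ka k_l$ is not in the kernel when $k_l\neq0$, and $\cE(\ka,\cdot)\ne0$.
\end{proof}

\subsection{Local balance laws}
Fix $M$, and let $z\ge z_0(M)$ be large. For $|q|_2<2M$, equation \eqref{gardner} can be solved by contraction in the form $w=(\p_x+2z)^{-1}(q-w^2)$. The solution is smooth in $q\in L^2$, and satisfies $|w|_\infty\le z/4$ and $|w|_p\le|q|_p/z$ for $p=2,\infty$. The operator
\[
\cA_q=(\p_x+2z+2w)^{-1}
\]
has a nonnegative kernel bounded by $e^{-z|x-x'|}$. Since $w_x=\cA_qq_x$, we have
\begin{equation}\label{zlarge}
|q-2zw|_2\le C/z\quad\text{on }\cU_M,
\end{equation}
with $C$ independent of $z$.

We describe $v$ by its Husimi measure (see \cite{LP}). Take a real $\chi\in C_c^\infty$ with $|\chi|_2=1$, and let $\chi_\eps(x)=\eps^{1/2}\chi(\eps x)$. Define a positive measure $\cW^\eps(dy,d\xi)$ by
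\[
\cW^\eps(f)=\frac1{2\pi}\iint f(\eps^2x,\xi)\,\big|\big(v\chi_\eps(\cdot-x)\big)^\wedge(\xi)\big|^2dx\,d\xi.
\]
It is even in $\xi$, and $\cW^\eps(1+\xi^2)\le C$ on $\cU_M$.

Let $\theta=\theta(y)$ be smooth and bounded with all its derivatives, and let $\theta_\eps(x)=\theta(\eps^2x)$. Plancherel's identity gives
\[
\cW^\eps(\theta e^{ih\xi})=\int\theta_\eps\,v\,\cT_hv+O(\eps(1+|h|)),\qquad h\in\R.
\]
We have $\cA_0v=\int_0^\infty e^{-2zh}\cT_{-h}v\,dh$ and $\p_x\cA_0=1-2z\cA_0$. So, up to errors $O(\eps)$,
\begin{equation}\label{husimi}
\begin{gathered}
\int\theta_\eps(\cA_0v)^2=\cW^\eps(\theta\sigma_z),\qquad
\int\theta_\eps(\p_x\cA_0v)^2=\cW^\eps(\theta\xi^2\sigma_z),\\
\sum_l\int\theta_\eps\big(\cA_0(vk_l)\big)^2=\cW^\eps\big(\theta\,(\Lambda*\sigma_z)\big).
\end{gathered}
\end{equation}

Set $\Phi(q)=\int\theta_\eps w^2$ and $n_z(q)=N_z(Q_{\ka(q)})$. We write $\approx$ for an equality on $\cU_M$ up to an error $C(|v|_\infty+\eps)$, where $C$ may depend on $M$, $z$ and $\theta$.

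\begin{Lemma}\label{lsplit}
With $\bar y=\eps^2X(q)$, we have $\big(\sum_l|\cD_l\Phi-\theta(\bar y)\cD_ln_z|^2\big)^{1/2}\approx0$ and
\begin{align*}
\Phi&\approx\theta(\bar y)n_z+\cW^\eps(\theta\sigma_z),\\
\eps^{-2}\dot\Phi&\approx c\,\theta'(\bar y)n_z-3\cW^\eps(\theta'\xi^2\sigma_z),\\
\cL\Phi&\approx\theta(\bar y)\Big(\cL n_z+\int\sigma_z\,\cE(\ka,\xi)d\xi\Big)+\cW^\eps\big(\theta\,(\Lambda*\sigma_z)\big).
\end{align*}
\end{Lemma}

\begin{proof}
Let $\delta=|v|_\infty$. We call a function \emph{localized} if it is bounded by $Ce^{-|x-X|/C}$, and \emph{flat} if it is $O(1)$ in $L^2$ and $O(\delta)$ in $L^\infty$. We use the same words for families indexed by $l$, viewed as functions with values in $\ell^2$. Thus $Q$ and $(Qk_l)$ are localized, while $v$ and $(vk_l)$ are flat. The operators $\cA$ and their adjoints preserve both classes. The product of a localized and a flat function is $O(\delta)$ in $L^1\cap L^2$. Against a localized function, $\theta_\eps$ can be replaced by $\theta(\bar y)$ with an error $O(\eps^2)$.

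Let $w_Q$ solve \eqref{gardner} with $Q$ in place of $q$. It is localized, as is its derivative. From $(\p_x+2z+w+w_Q)(w-w_Q)=v$ we see that $w-w_Q$ is flat. Hence $\cA_q-\cA_Q$ and its adjoint are $O(\delta)$ on $L^2$ and on $L^\infty$, and
\[
w-w_Q-\cA_0v=-\cA_0\big((w+w_Q)(w-w_Q)\big)=O(\delta)\quad\text{in }H^1.
\]
With \eqref{husimi}, this gives the formula for $\Phi$.

By \eqref{law}, $\eps^{-2}\dot\Phi=\int\theta'(\eps^2x)j_z+O(\eps^4)$. We insert the same decomposition of $w$, noting that $\p_x\cA_0v$ is flat. The mixed terms, and the terms of degree three or four in $\cA_0v$, are $O(\delta)$. For the soliton, $\int j_z=c\,n_z$, because it travels at velocity $c$. This gives the formula for $\dot\Phi$.

Let $\Pi=\cA_q^*(\theta_\eps w)$. Differentiating \eqref{gardner} twice, we find
\[
D\Phi[V]=2(\Pi,V),\qquad\tfrac12D^2\Phi[V,V]=\int(\theta_\eps-2\Pi)(\cA_qV)^2.
\]
The function $\Pi_Q=\cA_Q^*w_Q$ is localized, and $|\Pi-\theta(\bar y)\Pi_Q|_\infty\approx0$. Hence $|q\Pi-\theta(\bar y)Q\Pi_Q|_2\approx0$. By \eqref{noise},
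\[
\cD_l\Phi(q)\approx\theta(\bar y)\cD_lN_z(Q)\quad\text{in }\ell^2.
\]
Since $\cA_Q-\cA_0=-2\cA_Qw_Q\cA_0$, we also have
\[
\cA_q(qk_l)=\cA_Q(Qk_l)+\cA_0(vk_l)+O(\delta)\quad\text{in }L^2(\R;\ell^2).
\]
The first family on the right is localized and the second is flat. Therefore
\[
\cL\Phi(q)\approx\theta(\bar y)\cL N_z(Q)+\sum_l\int\theta_\eps\big(\cA_0(vk_l)\big)^2.
\]
We now write $N_z=n_z+\tilde N_z$ and apply Lemma \ref{lemit} and \eqref{husimi}. Since $n_z$ is a smooth function of $c$, \eqref{coef} allows us to replace $Q$ by $q$ in $\cD_ln_z$ and $\cL n_z$.
\end{proof}

Let $U_s=\Phi(q_s)-\theta(Y_s)n_z(q_s)$ and $\ka_s=\ka(q_s)$. We combine \eqref{ito}, Lemma \ref{lsplit}, \eqref{vsmall} and Doob's inequality. This gives
\begin{equation}\label{balance}
U_s=\int_0^s\Big[\cW^\eps_{s'}\big(-3\xi^2\theta'\sigma_z+\theta\,(\Lambda*\sigma_z)\big)+\theta(Y_{s'})\int\sigma_z\,\cE(\ka_{s'},\xi)d\xi\Big]ds'+o(1),
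\end{equation}
where $o(1)$ tends to zero in probability, uniformly on $[0,S\wedge S_M]$. In the same way, \eqref{mH}, \eqref{coef}, Lemma \ref{lemit} and the bound $|q^2-Q^2|_2\le C|v|_\infty$ give
\begin{equation}\label{total}
\tilde m(q_s)=\int_0^s\Big[\gamma_0\tilde m(q_{s'})+\int\cE(\ka_{s'},\xi)d\xi\Big]ds'+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{tunif}}
Suppose that, for some $\eta>0$, the probability that $\sup_{s\le S}|v_s|_\infty>\eta$ stays bounded below along a sequence $\eps_n\to0$. By \eqref{SM}, this remains true on the event $S_M>S$ if $M$ is large. Let $z$ range over the rationals larger than $z_0(M)$, and let $\theta$ range over a countable subset of $C_c^\infty$ which is dense for the $C^1$ norm.

We use the tightness of $\ka$ and a diagonal argument. After extracting a subsequence, we can select one sample path $q^n_s\in\cU_M$, $0\le s\le S$, for each $n$, in such a way that:
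\begin{itemize}
\item the errors in \eqref{vsmall}, \eqref{balance} and \eqref{total} tend to zero, for all these $z$ and $\theta$;
\item $\ka^n$ and $Y^n$ converge uniformly to continuous functions $\ka$ and $Y$;
\item $|v^n_{s_n}(x_n)|>\eta$ for some points $x_n$ and some times $s_n\to s_*$;
\item $ds\,\cW^{\eps_n}_s$ converges vaguely to $ds\,\cW_s$, with $\cW_s(1+\xi^2)\le C$.
\end{itemize}
The rest of the argument is deterministic.

The moment bound in $\xi$ lets us pass to the limit in the integral in \eqref{balance}. This integral is Lipschitz in $s$ uniformly in $n$, so $U^n$ converges uniformly. By Lemma \ref{lsplit}, $U_s^n-\cW^{\eps_n}_s(\theta\sigma_z)\to0$ in $L^1(0,S)$. Hence, for almost every $s$,
\[
\cW_s(\theta\sigma_z)=\int_0^s\big[\cW_{s'}(-3\xi^2\theta'\sigma_z)+\Sigma_{s'}(\theta\sigma_z)\big]ds',
\]
where
\[
\Sigma_s=\Lambda*_\xi\cW_s+\delta_{Y_s}\otimes\cE(\ka_s,\xi)d\xi.
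\]
By the uniqueness of the Stieltjes transform, the $\sigma_z$ span a dense subspace of the even functions in $C_0(\R)$. All the measures above are even in $\xi$. Therefore
\[
\p_s\cW-3\xi^2\p_y\cW=\Sigma
\]
in the sense of distributions, with zero initial value. We integrate along the characteristics. After a modification on a null set of times, $\cW_s$ is narrowly continuous and
\begin{equation}\label{duhamel}
\cW_s(f)=\int_0^s\!\!\iint f\big(y-3\xi^2(s-s'),\xi\big)\,\Sigma_{s'}(dy,d\xi)\,ds'\qquad\text{for all }s\le S.
\end{equation}
In particular, $U^n_s\to\cW_s(\theta\sigma_z)$ uniformly in $s$.

Let $\varrho_s$ be the marginal of $\cW_s$ in $y$. Conditionally on $y$, the measure $\Sigma_{s'}$ is absolutely continuous in $\xi$. For $s'<s$ and given $y,y_*$, the equation $y-3\xi^2(s-s')=y_*$ has at most two solutions $\xi$. By \eqref{duhamel}, \emph{$\varrho_s$ has no atom, for any $s$}. Also, since $\int\Lambda=\gamma_0$, the total mass $\varrho_s(\R)$ solves the limit of equation \eqref{total}. So $\tilde m(q^n_s)\to\varrho_s(\R)$ uniformly.

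Write $p_n=q^n_{s_n}$ and $\ka_*=\ka_{s_*}$. We multiply the convergence $U^n_{s_n}\to\cW_{s_*}(\theta\sigma_z)$ by $4z^2$ and let $z\to\infty$, using \eqref{zlarge}. This shows that the image of $p_n^2\,dx$ under $x\mapsto\eps_n^2x$ converges vaguely to
\[
\varrho_{s_*}+m(Q_{\ka_*})\,\delta_{Y_{s_*}}.
\]
The total masses converge as well, so the convergence is narrow. The limit has only one atom. Consequently, if $E_n$ is a union of two intervals of bounded length, then
\begin{equation}\label{atom}
\limsup_n\int_{E_n}p_n^2\le m(Q_{\ka_*}).
\end{equation}

Let $p$ be a limit of $\cT_{X(p_n)}p_n$, as in Lemma \ref{lcomp}. Then $\ka(p)=\ka_*$ and $X(p)=0$, and \eqref{atom} gives $m(p)\le m(Q_{\ka_*})$. By \eqref{mass}, $p=Q_{\ka_*}$. It follows that $|x_n-X(p_n)|\to\infty$, and that a subsequence of $\cT_{x_n}p_n$ converges locally uniformly to some $\bar p\ne0$. Now \eqref{atom} gives $m(p)+m(\bar p)\le m(Q_{\ka_*})$, which is impossible. \qed

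\section{The limit law of the exit time}

Define
\begin{align*}
\mathsf e_0(c)&=24\gamma_0c^{3/2}-36c^{1/2}b(c)-9c^{-1/2}a(c),\\
\mathsf e_1(c)&=24\gamma_1c^{3/2}-\tfrac{264}5\gamma_0c^{5/2}+36c^{3/2}b(c)+27c^{1/2}a(c),
\end{align*}
and let $P_0$, $P_1$ solve
\begin{equation}\label{P}
P_0'=\gamma_0P_0+\mathsf e_0(C),\qquad P_1'=\gamma_0P_1+\gamma_1P_0+\mathsf e_1(C),\qquad P_0(0)=P_1(0)=0.
\end{equation}
For $0<\alpha<c_0$, set
\begin{align*}
\tau_\alpha^\eps&=\inf\{t:\ |c^\eps(t)-c_0|>\alpha\ \text{ or }\ \|r^\eps(t)\|_1>\alpha\},\\
\tau_\alpha&=\inf\{s:\ |C_s-c_0|>\alpha\ \text{ or }\ P_0(s)+P_1(s)>\alpha^2\}.
\end{align*}

\begin{Theorem}\label{texit}
The functions $\mathsf e_0$ and $\mathsf e_1$ are positive. The process $(c^\eps,|r^\eps|_2^2,|\p_xr^\eps|_2^2)(s\eps^{-2})$ converges in law to $(C,P_0,P_1)$, locally uniformly in $s$. Moreover $\eps^2\tau_\alpha^\eps$ converges in law to $\tau_\alpha$, and almost surely
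\[
0<\tau_\alpha\le\alpha^2\Big/\min_{|c-c_0|\le\alpha}(\mathsf e_0+\mathsf e_1)(c).
\]
\end{Theorem}

\begin{proof}
We have $36m(Q_\ka)=24c^{3/2}$, $36H(Q_\ka)=-\frac{72}5c^{5/2}$ and $36\int((Q_\ka')^2+6Q_\ka^3)=-\frac{264}5c^{5/2}$. At a soliton, $\cL$ acts on functions of $c$ as $b\p_c+\frac12a\p_c^2$. So \eqref{mH} and Lemma \ref{lemit} give
\[
\mathsf e_0=36\cL\tilde m(Q_\ka)=36\int\cE\,d\xi>0,\qquad
\mathsf e_1=36\cL\tilde H(Q_\ka)=36\int\xi^2\cE\,d\xi>0.
\]

By \eqref{SM}, we may work on $[0,S\wedge S_M]$. There $\E\sup_s|v_s|_\infty\to0$, by Theorem \ref{tunif}. Write $[\sigma]=\frac1{2\pi}\int\sigma|\hat v|^2$. For $F=m,H,N_z$ and the corresponding symbol $\sigma$, we have
\begin{equation}\label{global}
\tilde F\approx[\sigma],\qquad\cL\tilde F\approx[\Lambda*\sigma]+\int\sigma\,\cE(\ka,\xi)d\xi.
\end{equation}
For $N_z$ this is Lemma \ref{lsplit} and \eqref{husimi} with $\theta=1$. For $m$ and $H$ it follows from \eqref{mH}, \eqref{coef} and Lemma \ref{lemit}, because $(Q,v)$, $(Q_{xx},v)$ and $\int(q^3-Q^3)$ are $O(|v|_\infty)$. Note that $\Lambda*\xi^2=\gamma_0\xi^2+\gamma_1$.

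The first equation of \eqref{P} comes from \eqref{total}. To obtain the second, we must show that the martingale part of $\tilde H$ tends to zero. This requires a bound on the high frequencies. We apply \eqref{global} to $H-4z^2m+16z^4N_z$, whose symbol is
\[
\sigma_z^*=\frac{\xi^4}{\xi^2+4z^2}.
\]
Since $\sigma_z^*(\xi+\xi')\le16(\sigma_z^*(\xi)+\sigma_z^*(\xi'))$, the second right-hand side in \eqref{global} is at most
\[
16\gamma_0[\sigma_z^*]+C\int\sigma_z^*\,\big(\Lambda+\cE(\ka,\cdot)\big)d\xi,
\]
with $C$ independent of $z$. The last integral decreases to zero as $z\to\infty$, locally uniformly in $\ka$ by Dini's theorem. Gronwall's lemma then yields
\begin{equation}\label{high}
\lim_{z\to\infty}\limsup_{\eps\to0}\ \sup_{s\le S}\E\,[\sigma_z^*]_{s\wedge S_M}=0.
\end{equation}

Now $v_x$ is the sum of $4z^2\p_x(4z^2-\p_x^2)^{-1}v$, which is $O(z|v|_\infty)$ in $L^\infty$, and of a function whose $L^2$ norm is at most $[\sigma_z^*]^{1/2}$. Each of the functions $q_x^2-Q_x^2$, $q^3-Q^3$ and $qq_x-QQ_x$ can thus be written as $f_1+f_2$, with
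\[
|f_1|_1\le C,\qquad|f_1|_2\le Cz|v|_\infty,\qquad|f_2|_1\le C[\sigma_z^*]^{1/2}.
\]
We use \eqref{noise} together with the bound
\[
\sum_l(f,k_l')^2\le R^2|k|_1^2|f|_2^2+|f|_1^2\int_{|\xi|>R}\xi^2\Lambda,\qquad R\ge0.
\]
By \eqref{high}, $\E\int_0^{S\wedge S_M}\sum_l|\cD_lH(q)-\cD_lH(Q)|^2ds\to0$. By \eqref{coef} and Lemma \ref{lemit}, the martingale part of $\tilde H$ therefore tends to zero.

It follows that $|r^\eps|_2^2=36[1]$ and $|\p_xr^\eps|_2^2=36[\xi^2]$ satisfy the integral form of \eqref{P}, with $c^\eps$ in place of $C$, up to errors which tend to zero uniformly in probability. The joint convergence follows from Theorem \ref{tdiff}.

Finally, $P_0+P_1$ is strictly increasing, with derivative at least $(\mathsf e_0+\mathsf e_1)(C)$. This gives the bound on $\tau_\alpha$. Since $a>0$, the diffusion $C$ crosses the levels $c_0\pm\alpha$ as soon as it reaches them. So the exit time is almost surely a continuous functional of the limit path, and $\eps^2\tau_\alpha^\eps$ converges in law.
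\end{proof}

In \cite{dBD09}, the parameters $(c,x)$ are defined instead by the conditions
\[
(\cT_xu^\eps-\varphi_c,\varphi_{c_0})=(\cT_xu^\eps-\varphi_c,\p_x\varphi_{c_0})=0.
\]
Their Jacobian in $(c,x)$ is uniformly invertible in a fixed small $H^1$ neighborhood of the translates of $\varphi_{c_0}$. Our parameters satisfy these conditions up to $O(|r^\eps|_\infty)$. In that neighborhood, the two sets of parameters, and the $H^1$ norms of the two remainders, therefore differ by $O(|r^\eps|_\infty)$. By Theorem \ref{tunif}, for $\alpha$ small, the exit time of \cite[Theorem 2.1]{dBD09} multiplied by $\eps^2$ also converges in law to $\tau_\alpha$.

\end{document}
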